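\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\def\Ad{\operatorname{Ad}}
\def\supp{\operatorname{supp}}
\def\lin{\operatorname{span}}

\begin{document}

\title{On conjugacy of two-sided binary shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a complete classification, up to conjugacy, of the two-sided binary shifts $\sigma_a$ of the hyperfinite $\mathrm{II}_1$ factor. If the bitstream $a$ is not eventually periodic, then $\sigma_a$ determines $a$, and its centralizer is $\mathbb Z\times\mathbb Z/2\mathbb Z$. If $a$ is eventually periodic, then the conjugacy class of $\sigma_a$ does not depend on any finite part of $a$. In this case a complete invariant is the circulant matrix of the periodic tail of $a$, taken up to congruence by invertible circulants. In particular, all non-zero finitely supported bitstreams define conjugate automorphisms.
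\end{abstract}

\section{Introduction}

\textbf{1.} By a theorem of Connes \cite{connes}, all automorphisms of the hyperfinite $\mathrm{II}_1$ factor whose non-zero powers are outer form a single outer conjugacy class. Conjugacy is a much finer relation, which admits no classification by countable structures, see \cite{klp}. As in classical ergodic theory, one therefore studies it on natural families of automorphisms. One of the basic families consists of the binary shifts introduced by Powers \cite{powers}.

A \emph{bitstream} is a sequence $a=(a_n)_{n\in\mathbb Z}$ in $\mathbb F_2$ with $a_0=0$ and $a_{-n}=a_n$. Consider self-adjoint unitaries $u_j$, $j\in\mathbb Z$, subject to the relations
\begin{equation}\label{rel}
u_iu_j=(-1)^{a_{j-i}}u_ju_i .
\end{equation}
The universal $*$-algebra they generate has a trace $\tau$ vanishing on all non-empty words $u_{i_1}\cdots u_{i_k}$, $i_1<\dots<i_k$. Let $M_a$ be its weak closure in the GNS representation of $\tau$. This is the hyperfinite $\mathrm{II}_1$ factor if and only if the two-sided sequence $a$ is not periodic, see \cite{price,pp}. \emph{All bitstreams below are assumed to be non-periodic.} We call $a$ \emph{eventually periodic}, with period $P$, if $a_{n+P}=a_n$ for all large positive $n$.

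\begin{definition}
The two-sided binary shift $\sigma_a$ is the automorphism of $M_a$ given by $\sigma_a(u_j)=u_{j+1}$. An \emph{embedding} of $\sigma_a$ into $\sigma_b$ is a unital trace-preserving $*$-homomorphism $\Theta\colon M_a\to M_b$ with $\Theta\sigma_a=\sigma_b\Theta$. The shifts are \emph{conjugate}, $\sigma_a\simeq\sigma_b$, if there is a surjective embedding.
\end{definition}

The restriction of $\sigma_a$ to $\{u_j,\ j\ge0\}''$ is an endomorphism, the one-sided binary shift. For these endomorphisms the conjugacy problem was solved at the outset.

\begin{theorem}[\cite{powers}]
Two one-sided binary shifts are conjugate if and only if their bitstreams coincide.
\end{theorem}

The proof recovers the generators from the range of the endomorphism, so it does not apply to automorphisms. The two-sided shifts have been studied mainly through the Connes--St\o rmer entropy \cite{cs} and their asymptotic commutation properties \cite{nt}. They provide counterexamples to the tensor product formula for entropy \cite{nst}. Their entropy can be zero, and it equals $\frac12\log2$ in many cases, including the eventually periodic one, see \cite{gs,price2}. Accounts of the subject are given in \cite[Section 9]{stormer} and \cite[Chapter 12]{ns}. These invariants separate certain classes of bitstreams, but to the best of our knowledge the following problem has remained open.

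\begin{problem}\label{prob}
For which bitstreams $a$ and $b$ is $\sigma_a\simeq\sigma_b$?
\end{problem}

\noindent
\textbf{2.} We solve Problem \ref{prob} for all bitstreams. There are two cases, with opposite behaviour.

If $a$ is not eventually periodic, we show in Theorem \ref{rigid} that
\[
\sigma_a\simeq\sigma_b\quad\Longleftrightarrow\quad a=b .
\]
Moreover, every embedding of $\sigma_a$ into a binary shift sends generators to scalar multiples of words.

Now let $a$ and $b$ be eventually periodic, with a common period $P$. Consider the ring $\Gamma=\mathbb F_2[x]/(x^P-1)$ with the involution $\overline x=x^{-1}$, that is, the ring of $P\times P$ circulant matrices with transposition. The \emph{tail} of $a$ is
\[
t_a=\sum_{i=0}^{P-1}a_{nP+i}\,x^i\in\Gamma,\qquad n\ \mbox{large}.
\]
We show in Theorem \ref{flexible} that
\[
\sigma_a\simeq\sigma_b\quad\Longleftrightarrow\quad t_a=k\overline k\,t_b\ \mbox{ for some invertible }k\in\Gamma .
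\]
Thus in this case any finite change of the signs in (\ref{rel}) can be undone by an isomorphism commuting with the shift.

\medskip\noindent
\textbf{3.} Let us indicate the methods and their origins. The necessity of both conditions comes from comparing $X\sigma^n(X)$ with $\sigma^n(X)X$ for large $n$. Commutation at large distances was used in \cite{nst,nt} to study invariant states and entropy. Here we apply it to the Fourier coefficients of a conjugacy.

Most of the work is the proof of sufficiency in the eventually periodic case. We first remove the long-range signs on a finite interval by multiplying homogeneous elements by suitable unitaries. This is a version of the Klein transformation, see \cite{araki}. We then improve the resulting finite-dimensional isomorphisms until they converge to a stationary one. The scheme of successive improvements is borrowed from Ornstein's isomorphism theorem \cite{orn}. The use of rare markers to synchronize a block code is also classical, see \cite{ks}. In our setting the translates of a marker need not commute, and the code must also be defined on operators that create and destroy markers.

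\section{The case of bitstreams that are not eventually periodic}

We first fix notation. Let $V=\mathbb F_2[x,x^{-1}]$, with the involution $\overline x=x^{-1}$. For $f=x^{i_1}+\dots+x^{i_k}$, $i_1<\dots<i_k$, put $u(f)=u_{i_1}\cdots u_{i_k}$, and let $u(0)=\mathbf1$. These words form an orthonormal basis of $L^2(M_a,\tau)$. One has $\sigma_a(u(f))=u(xf)$ and
\[
u(f)u(g)=\pm u(f+g),\qquad u(f)u(g)=(-1)^{\omega_a(f,g)}u(g)u(f),
\]
where $\omega_a$ is the alternating bilinear form with $\omega_a(x^i,x^j)=a_{j-i}$. The generators and words of $M_b$ are denoted by $v_j$ and $v(f)$. Both shifts are written as $\sigma$ when no confusion is possible.

Identify $a$ with the formal series $\sum_n a_nx^n$. Then
\begin{equation}\label{series}
\sum_{n\in\mathbb Z}\omega_a(f,x^ng)\,x^n=f\overline g\,a .
\end{equation}
We write $\equiv$ for equality of series up to finitely many coefficients. A two-sided sequence in $\mathbb F_2$ satisfying a non-trivial linear recurrence is periodic, so $\omega_a$ is non-degenerate. Similarly, $a$ is eventually periodic if and only if $ha\equiv0$ for some non-zero $h\in V$.

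For $X\in M_b$ put $\widehat X(f)=\tau(v(f)^*X)$ and $\supp X=\{f\in V:\widehat X(f)\ne0\}$.

\begin{lemma}\label{limits}
For any $X,Y\in M_b$ and $f,g\in V$, both sequences
\[
\tau\bigl((v(f)v(x^ng))^*\,X\sigma^n(Y)\bigr),\qquad
\tau\bigl((v(x^ng)v(f))^*\,\sigma^n(Y)X\bigr)
\]
converge to $\widehat X(f)\widehat Y(g)$ as $|n|\to\infty$.
\end{lemma}

\begin{proof}
All these expressions are bilinear in $(X,Y)$ and bounded by $\|X\|_2\|Y\|_2$. So we may take $X=v(f')$, $Y=v(g')$. If $f'=f$ and $g'=g$, both sequences are identically $1$. Otherwise $f+f'\ne x^n(g+g')$ for large $|n|$, and both sequences eventually vanish.
\end{proof}

The next lemma holds for arbitrary $a$ and $b$.

\begin{lemma}\label{asympt}
Let $\Theta$ be an embedding of $\sigma_a$ into $\sigma_b$. Then $a\equiv f\overline g\,b$ for all $f,g\in\supp\Theta(u_0)$.
\end{lemma}

\begin{proof}
Take $X=Y=\Theta(u_0)$ in Lemma \ref{limits}. Since $X\sigma^n(X)=(-1)^{a_n}\sigma^n(X)X$, the two sequences differ by the factor $(-1)^{a_n+\omega_b(f,x^ng)}$. They have the same non-zero limit, so this factor is $1$ for large $|n|$. Now apply (\ref{series}).
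\end{proof}

\begin{proposition}\label{monomial}
Suppose that $a$ is not eventually periodic, and let $\Theta$ be an embedding of $\sigma_a$ into $\sigma_b$. Then $\Theta(u_0)$ is a scalar multiple of a word $v(f)$, and $a=f\overline f\,b$.
\end{proposition}

\begin{proof}
Let $f,g\in\supp\Theta(u_0)$. Note that $f\neq0$, because $\tau(u_0)=0$. By Lemma \ref{asympt},
\[
f\overline f\,b\equiv a\equiv f\overline g\,b .
\]
Put $h=f(\overline f-\overline g)$. Then $hb\equiv0$, and hence $ha\equiv f\overline f\,hb\equiv0$. By assumption this forces $h=0$, so $g=f$. Thus $\Theta(u_0)$ is a multiple of $v(f)$. The equality $a=f\overline f\,b$ follows from (\ref{rel}) and (\ref{series}).
\end{proof}

This gives the first half of the classification.

\begin{theorem}\label{rigid}
Suppose that $a$ is not eventually periodic. Then $\sigma_a\simeq\sigma_b$ if and only if $a=b$. The automorphisms of $M_a$ commuting with $\sigma_a$ are exactly those given by
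\[
u_j\mapsto\epsilon\, u_{j+n},\qquad \epsilon\in\{1,-1\},\ n\in\mathbb Z .
\]
\end{theorem}

\begin{proof}
Let $\Theta$ be a conjugacy, and let $f$ be as in Proposition \ref{monomial}. The range of $\Theta$ lies in the $L^2$-closed span of the words $v(g)$, $g\in fV$. Hence $fV=V$, that is, $f=x^n$ for some $n$. Therefore $a=f\overline f\,b=b$. Since $\Theta(u_0)$ is a self-adjoint unitary, it equals $\pm v_n$. The converse statements are clear.
\end{proof}

\section{The case of eventually periodic bitstreams}

Throughout this section $a_{n+P}=a_n$ and $b_{n+P}=b_n$ for all $n\ge n_0$, where $n_0\ge1$. We put $d=n_0+P$. We begin with the necessary condition.

\begin{proposition}\label{necessary}
If each of $\sigma_a$, $\sigma_b$ embeds into the other, then
\begin{equation}\label{congr}
t_a=k\overline k\,t_b\quad\mbox{for some invertible }k\in\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
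By Lemma \ref{asympt}, there are $f,g\in\Gamma$ with $t_a=f\overline f\,t_b$ and $t_b=g\overline g\,t_a$. The finite ring $\Gamma$ is a product of local rings. Let $e$ be the sum of the identity elements of those factors in which $f\overline f$ is invertible. Then $\overline e=e$. In each remaining factor the element $1-f\overline fg\overline g$ is invertible and annihilates $t_a$, so both $t_a$ and $t_b$ vanish there. Hence $k=ef+1-e$ satisfies (\ref{congr}).
\end{proof}

In Subsections \ref{sec_aux}--\ref{sec_improve} we assume (\ref{congr}) and prepare the construction of a conjugacy.

\subsection{Auxiliary results}\label{sec_aux}

All intervals are finite non-empty intervals of $\mathbb Z$, and $I^{(r)}$ is the interval $I$ enlarged by $r$ points on each side. Let $V_I=\lin\{x^j,\ j\in I\}$ and $M_a(I)=\lin u(V_I)$. Elements of the algebras $M_a(I)$ are called \emph{local}. We use the norm $\|\xi\|_1=\tau(|\xi|)$. On bounded sets it defines the same uniform structure as $\|\cdot\|_2$.

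\subsubsection{Gradings and partial isomorphisms}

Define $\pi_a,\pi_b\colon V\to\Gamma$ by $\pi_a(f)=kf$ and $\pi_b(f)=f$ modulo $x^P-1$. These are surjective $V$-module maps with the same kernel $V^0=(1+x^P)V$. We grade the local algebras by the additive group of $\Gamma$, putting $\deg u(f)=\pi_a(f)$ and $\deg v(f)=\pi_b(f)$. Vectors of $V^0$ and local elements of degree zero are called \emph{neutral}.

Let $\beta(\gamma,\gamma')$ be the constant coefficient of $\gamma\overline{\gamma'}t_b\in\Gamma$. If $f\in V_I$, $g\in V_{I'}$ and $\min I'-\max I\ge n_0$, then the definition of the tails and (\ref{congr}) give
\begin{equation}\label{far}
\omega_a(f,g)=\beta(\pi_af,\pi_ag),\qquad \omega_b(f,g)=\beta(\pi_bf,\pi_bg).
\end{equation}
So distant homogeneous elements obey the same sign rule in $M_a$ and in $M_b$. In particular, a neutral element of $M_a(I)$ commutes with $M_a(I')$ whenever $\operatorname{dist}(I,I')\ge d$. Note also that $\tau(\xi\xi')=\tau(\xi)\tau(\xi')$ for elements localized in disjoint intervals.

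\begin{definition}
A \emph{partial isomorphism supported in $I$} is a $*$-isomorphism between graded unital $*$-subalgebras of $M_a(I)$ and $M_b(I)$ that preserves the trace and the degree.
\end{definition}

If $\varphi$ is such a map, its translate $\sigma^j\varphi\sigma^{-j}$ is a partial isomorphism supported in $I+j$.

\begin{lemma}\label{glue}
Let $I_1,\dots,I_n\subset I$ be intervals at mutual distances at least $d$. Any partial isomorphisms $\varphi_i$ supported in $I_i$, $i=\overline{1,n}$, have a common extension to a partial isomorphism supported in $I$.
\end{lemma}

\begin{proof}
Order the intervals from left to right. By (\ref{far}), the algebra generated by the domains is spanned by the products $\xi_1\cdots\xi_n$, with $\xi_i$ a homogeneous element of the domain of $\varphi_i$. As a linear space it is the tensor product of the domains, and $\tau$ is the product of the traces. Its multiplication and involution are determined by those of the factors and by $\beta$. The same holds for the ranges. Hence $\xi_1\cdots\xi_n\mapsto\varphi_1(\xi_1)\cdots\varphi_n(\xi_n)$ is the required extension.
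\end{proof}

\subsubsection{Almost orthogonal projections}

We need a quantitative form of the standard orthogonalization by polar decomposition.

\begin{lemma}\label{orth}
Let $p_1,\dots,p_n$ be projections of normalized trace $\mu$ in a full matrix algebra. Suppose that $n\mu\le1$ and $\tau(p_ip_j)\le\mu^2$ for $i\ne j$. Then there are mutually orthogonal projections $\widetilde p_j$ of trace $\mu$ with $\|p_j-\widetilde p_j\|_1\le2n\mu^{3/2}$, $j=\overline{1,n}$.
\end{lemma}

\begin{proof}
Write the algebra as $B(H)$, and normalize all traces by $\dim H$. Let $T_j\colon p_jH\to H$ be the inclusions, and put $T=(T_1,\dots,T_n)\colon\bigoplus_jp_jH\to H$. Since $n\mu\le1$, we have $T=S|T|$ for an isometry $S=(S_1,\dots,S_n)$. Then
\[
\|T-S\|_2^2=\||T|-\mathbf1\|_2^2\le\|T^*T-\mathbf1\|_2^2=\sum_{i\ne j}\tau(p_ip_j)\le n^2\mu^2 .
\]
The projections $\widetilde p_j=S_jS_j^*$ satisfy $\|T_jT_j^*-S_jS_j^*\|_1\le2\mu^{1/2}\|T_j-S_j\|_2\le2n\mu^{3/2}$.
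\end{proof}

\subsection{Extension of partial isomorphisms}

In the next two lemmas $(\omega,\pi)$ stands for either $(\omega_a,\pi_a)$ or $(\omega_b,\pi_b)$, and orthogonality refers to $\omega$.

\begin{lemma}\label{dual}
No non-zero vector of $V_I$ is orthogonal to $V^0\cap V_{I^{(d)}}$. Consequently, every linear functional on $V_I$ equals $\omega(\cdot,g)$ for some neutral $g\in V_{I^{(d)}}$, and the radical of $\omega|_{V_I}$ has dimension at most $2d$.
\end{lemma}

\begin{proof}
Let $0\ne f\in V_I$. By non-degeneracy there is $j$ such that
\[
\omega\bigl(f,x^j(1+x^P)\bigr)=\omega\bigl((1+x^{-P})f,x^j\bigr)\ne0 .
\]
By (\ref{far}), the interval $[j,j+P]$ is at distance less than $n_0$ from $I$, so it lies in $I^{(d)}$. This proves the first statement, and the second follows by duality. Finally, the radical of $\omega|_{V_I}$ embeds into the dual of $V_{I^{(d)}}/V_I$.
\end{proof}

\begin{lemma}\label{linalg}
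There is a positive integer $c$ such that for every interval $I$ one can find subspaces $W,Z\subset V_{I^{(c)}}$ with the following properties:
\begin{enumerate}
\item $\pi$ maps $Z$ bijectively onto $\Gamma$, $Z\cap V_I=0$, and $Z$ is orthogonal to $W+Z$;
\item $W\subset V^0$, the form $\omega|_W$ is non-degenerate, and $\dim W=2\lceil|I|/2\rceil+2d$;
\item $V_I\subset W+Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I_i=I^{(id)}$. Since $|I_1|\ge P$, there are $f_1,\dots,f_P\in V_{I_1}$ whose images form a basis of $\Gamma$. By Lemma \ref{dual}, we can add a neutral vector to $f_i$ and obtain $h_i\in V_{I_{i+1}}$ orthogonal to $V_{I_i}$. Let $Z=\lin\{h_1,\dots,h_P\}$. The $h_i$ are mutually orthogonal, and $\pi|_Z$ is bijective. Also $Z$ is orthogonal to $V_{I_1}$, so $Z\cap V_I=0$ by Lemma \ref{dual}.

Let $W_0=(V_I+Z)\cap V^0$. Then $V_I\oplus Z=W_0\oplus Z$, and the projection along $Z$ is an isometry of $V_I$ onto $W_0$. Hence $W_0=W'\oplus\lin\{r_1,\dots,r_\nu\}$, where $W'$ is non-degenerate, the $r_i$ form a basis of the radical, and $\nu\le2d$. By Lemma \ref{dual}, there are neutral $g_1,\dots,g_\nu\in V_{I_{P+2}}$ orthogonal to $W'+Z$ with $\omega(r_i,g_j)=\delta_{ij}$. The space
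\[
W_1=W_0+\lin\{g_1,\dots,g_\nu\}
\]
is neutral, non-degenerate and orthogonal to $Z$. Its dimension $|I|+\nu$ is therefore even, and it falls short of the required one by at most $2d$.

By Lemma \ref{dual} again, there is a pair of neutral vectors $g,g'$ with $\omega(g,g')=1$. Fix it independently of $I$. Add to $W_1$ the necessary number, at most $d$, of translates of $\lin\{g,g'\}$, placed successively to the right of $I_{P+2}$ with gaps of length $d$. By (\ref{far}), these planes are orthogonal to each other and to $W_1+Z$. The resulting space $W$ has the required properties, with $c$ independent of $I$.
\end{proof}

Fix one $c$ that works for both $a$ and $b$. For each $I$ choose $W$ and $Z$ for $(\omega_a,\pi_a)$, and put
\[
F_I=\lin u(W+Z),\qquad F_I^0=\lin u(W).
\]
Then $M_a(I)\subset F_I\subset M_a(I^{(c)})$. The neutral part of $F_I$ is $F_I^0$, a full matrix algebra of size $2^{\dim W/2}$. Rescale the words corresponding to a basis of $Z$ so that they become self-adjoint unitaries, and take their products. This gives central self-adjoint unitaries $\zeta_\gamma\in F_I$ with
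\[
\deg\zeta_\gamma=\gamma,\qquad\zeta_\gamma\zeta_{\gamma'}=\zeta_{\gamma+\gamma'},\qquad F_I=\bigoplus_{\gamma\in\Gamma}F_I^0\zeta_\gamma .
\]
Define $G_I$, $G_I^0$ and $\zeta'_\gamma$ in $M_b$ in the same way.

The matrix algebras $F_I^0$ and $G_I^0$ have the same size. Each $*$-isomorphism $\alpha\colon F_I^0\to G_I^0$ gives a partial isomorphism
\[
F_I\to G_I,\qquad \xi\zeta_\gamma\mapsto\alpha(\xi)\zeta'_\gamma,\quad \xi\in F_I^0,
\]
supported in $I^{(c)}$. We call such maps \emph{standard}. Any two of them differ by $\Ad w$ for a unitary $w\in G_I^0$.

\begin{proposition}\label{extend}
Every partial isomorphism $\varphi$ supported in $I$ extends to a standard isomorphism $F_I\to G_I$.
\end{proposition}

\begin{proof}
Define $\iota_a\colon M_a(I)\to F_I^0$ by $\iota_a(\xi)=\xi\zeta_\gamma$ for $\xi$ of degree $\gamma$. Since the $\zeta_\gamma$ are central in $F_I$, this is a unital $*$-homomorphism. It preserves the trace: for $\gamma\ne0$ we have $\tau(\xi)=0$, and also $\tau(\xi\zeta_\gamma)=0$ because $Z\cap V_I=0$. Define $\iota_b$ similarly.

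Let $C$ be the domain of $\varphi$. Then $\iota_a|_C$ and $\iota_b\varphi$ are representations of the finite-dimensional $C^*$-algebra $C$ with the same dimension and the same character. So there is a $*$-isomorphism $\alpha\colon F_I^0\to G_I^0$ with $\alpha\iota_a|_C=\iota_b\varphi$. The corresponding standard isomorphism sends an element $\xi=\iota_a(\xi)\zeta_\gamma\in C$ of degree $\gamma$ to $\iota_b(\varphi(\xi))\zeta'_\gamma=\varphi(\xi)$.
\end{proof}

\subsection{The defect of a pair}

Let $\mathcal X$ be the set of pairs of contractions $(y,z)\in M_b\times M_a$, with the complete metric $\|y-y'\|_1+\|z-z'\|_1$. We regard $y$ and $z$ as candidates for $\Theta(u_0)$ and $\Theta^{-1}(v_0)$, where $\Theta$ is the conjugacy we are looking for.

A partial isomorphism $\varphi$ \emph{covers} $j$ if $u_j$ is in its domain and $v_j$ is in its range. In this case put
\[
e_j(\varphi;y,z)=\|\varphi(u_j)-\sigma^j(y)\|_1+\|\varphi^{-1}(v_j)-\sigma^j(z)\|_1 .
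\]
Otherwise put $e_j(\varphi;y,z)=4$. Extending $\varphi$ does not increase $e_j$.

\begin{definition}
The \emph{defect} of $(y,z)\in\mathcal X$ is
\[
\Delta(y,z)=\liminf_{N\to\infty}\ \inf_\varphi\ \frac1N\sum_{j=0}^{N-1}e_j(\varphi;y,z),
\]
where $\varphi$ runs over the partial isomorphisms supported in $[0,N)$.
\end{definition}

The function $\Delta\colon\mathcal X\to[0,4]$ is $1$-Lipschitz.

\begin{lemma}\label{zero}
If $\Delta(y,z)=0$ for some $(y,z)\in\mathcal X$, then $\sigma_a\simeq\sigma_b$.
\end{lemma}

\begin{proof}
By averaging, for each $n\ge1$ there are $\varphi$ and $j$ with $\sum_{|i|\le n}e_{j+i}(\varphi;y,z)<1/n$. Put $\varphi_n=\sigma^{-j}\varphi\sigma^j$. Then $\varphi_n$ covers $[-n,n]$, and for every $i$
\[
\varphi_n(u_i)\to\sigma^i(y),\qquad\varphi_n^{-1}(v_i)\to\sigma^i(z)
\]
in $\|\cdot\|_2$. Hence the limits $\Theta(\xi)=\lim\varphi_n(\xi)$ and $\Theta'(\eta)=\lim\varphi_n^{-1}(\eta)$ exist for all local $\xi\in M_a$, $\eta\in M_b$. They are trace-preserving $*$-homomorphisms commuting with the shifts, so they extend to embeddings.

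Passing to the limit in $\tau(\eta^*\varphi_n(\xi))=\tau(\varphi_n^{-1}(\eta)^*\xi)$, we see that the isometries of $L^2$-spaces defined by $\Theta$ and $\Theta'$ are adjoint to each other. Therefore they are unitary, and $\Theta$ is surjective.
\end{proof}

\subsection{Reduction of the defect}\label{sec_improve}

The next statement is the main step. We repeat one partial isomorphism periodically, and let the position of the last marker determine the phase of the repetition.

\begin{proposition}\label{improve}
Let $(y,z)\in\mathcal X$ and $\Delta(y,z)<\varepsilon$. For every $\delta>0$ there is $(y',z')\in\mathcal X$ at distance less than $\varepsilon$ from $(y,z)$ such that $\Delta(y',z')<\delta$.
\end{proposition}

\begin{proof}
Local pairs are dense in $\mathcal X$ and $\Delta$ is Lipschitz. So, after decreasing $\varepsilon$ slightly, we may assume that $y$ and $z$ are local.

\medskip
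$1$. \emph{The block code.} Take a partial isomorphism supported in a long interval $[0,N_0)$ whose average error is close to $\Delta(y,z)$. Extend it by Proposition \ref{extend}, translate it by $c$, and put $N=N_0+2c+d$. We obtain $\varphi$ supported in $[0,N-d)$ which covers all but at most $2c+d$ points of $[0,N)$. Since $N_0$ can be arbitrarily large, we may assume that
\[
\frac1N\sum_{t=0}^{N-1}e_t(\varphi;y,z)<\varepsilon,\qquad\frac{2c+d}N<\frac\delta8 .
\]
Call $t\in[0,N)$ \emph{good} if $\varphi$ covers it, and \emph{bad} otherwise. Put
\[
y_t=\sigma^{-t}\varphi(u_t),\qquad z_t=\sigma^{-t}\varphi^{-1}(v_t)
\]
for good $t$, and $y_t=z_t=0$ for bad $t$. Extend these definitions $N$-periodically in $t$. Then
\begin{equation}\label{average}
\frac1N\sum_{t=0}^{N-1}\bigl(\|y_t-y\|_1+\|z_t-z\|_1\bigr)<\varepsilon .
\end{equation}

Fix $\lambda>0$ with $e^{-\lambda}<\delta/16$. The remaining parameters depend on a large integer $m$:
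\[
\mu=2^{-m},\qquad K=Nm^2,\qquad L=\lceil\lambda/(K\mu)\rceil .
\]
The symbols $o(\cdot)$ and $O(\cdot)$ refer to $m\to\infty$, with $N$ and $\lambda$ fixed. They are uniform in all other indices. The index $r$ always runs over $\mathbb Z/N\mathbb Z$.

\medskip
$2$. \emph{Markers.} Let $s$ be a self-adjoint unitary proportional to the neutral word $u(1+x^P)$. The elements $\sigma^{2di}(s)$, $i\in\mathbb Z$, commute. Hence
\[
p_0=\frac{\mathbf1-s}2\prod_{i=1}^{m-1}\frac{\mathbf1+\sigma^{2di}(s)}2
\]
is a neutral projection of trace $\mu$ in $M_a([0,2dm))$. Put $p_j=\sigma^j(p_0)$, and define $q_j\in M_b$ in the same way.

If $|j|=2di$ with $0<i<m$, then $p_0p_j=0$. For any other $j\ne0$, the $2m$ translates of $1+x^P$ occurring in $p_0$ and $p_j$ are distinct, hence linearly independent, and $\tau(p_0p_j)=\mu^2$. So $\tau(p_ip_j)\le\mu^2$ for all $i\ne j$, and likewise for the $q_j$.

Let $I=[c,K-c-d)$, so that $I^{(c)}=[0,K-d)$, and let
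\[
E=\{j:[j,j+2dm)\subset I\},\qquad |E|=K-O(m).
\]
For $j\in E$ we have $p_j\in F_I^0$ and $q_j\in G_I^0$. Lemma \ref{orth} gives orthogonal families $\widetilde p_j\in F_I^0$ and $\widetilde q_j\in G_I^0$, $j\in E$, of projections of trace $\mu$. Choose a standard isomorphism $\psi\colon F_I\to G_I$ with $\psi(\widetilde p_j)=\widetilde q_j$ for all $j\in E$.

Put $\widetilde p_j=0$ for $j\in[0,K)\setminus E$, and extend the family to $\mathbb Z$ by $\widetilde p_{j+K}=\sigma^K(\widetilde p_j)$. Do the same for $\widetilde q_j$. Each of the two families is commutative, because projections from different blocks $[lK,(l+1)K)$ are neutral and at distance at least $d$. Moreover,
\begin{equation}\label{close}
\sum_{j=0}^{K-1}\|q_j-\widetilde q_j\|_1\le2K^2\mu^{3/2}+O(m\mu)=o(K\mu),
\end{equation}
and the same holds for $p_j$, $\widetilde p_j$. The projection $Q=\sum_{j\in E}\widetilde q_j$ has trace $(1-o(1))K\mu$.

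\medskip
$3$. \emph{The code with phase $r$.} By Lemma \ref{glue}, the translates $\sigma^i\varphi\sigma^{-i}$ with $i\equiv r\pmod N$ and $[i,i+N)\subset I$ have a common extension supported in $I$. By Proposition \ref{extend}, it extends to a standard isomorphism. Write the latter as $\Ad w_r\circ\psi$, with a unitary $w_r\in G_I^0$. Let $I'=\{j:[j-N,j+N]\subset I\}$. If $j\in I'$ and $j-r$ is good, then
\begin{equation}\label{code}
w_r\psi(u_j)w_r^*=\sigma^j(y_{j-r}),\qquad\psi^{-1}(w_r^*v_jw_r)=\sigma^j(z_{j-r}).
\end{equation}

We now modify $w_r$ so that it preserves the markers. Extend the partial isometry $Qw_r^*$ to a unitary of $G_I^0$ which is the identity on the complement of $Q\vee w_rQw_r^*$, and multiply $w_r$ by this unitary on the left. We get a unitary $w'_r\in G_I^0$ with
\[
w'_rQ=Qw'_r=Q,\qquad\|w'_r-w_r\|_1\le4\tau(Q)=o(1).
\]
In particular, $w'_r$ commutes with all $\widetilde q_j$, $j\in\mathbb Z$.

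\medskip
$4$. \emph{The new pair.} To a finitely supported sequence of projections $\mathbf f=(f_i)_{i\in\mathbb Z}$ we assign operators $\theta_r(\mathbf f)$ as follows. Start with $\theta_r=\frac1N\mathbf1$. Then, for each $i$ in increasing order, make the substitution
\[
\theta_r\ \longmapsto\
\begin{cases}
(\mathbf1-f_i)\theta_r(\mathbf1-f_i)+f_i,& i\equiv r\pmod N,\\
(\mathbf1-f_i)\theta_r(\mathbf1-f_i),&\mbox{otherwise}.
\end{cases}
\]
By induction, $\theta_r(\mathbf f)\ge0$, $\sum_r\theta_r(\mathbf f)=\mathbf1$, and
\begin{equation}\label{lip}
\|\theta_r(\mathbf f)-\theta_r(\mathbf f')\|_1\le3\sum_i\|f_i-f'_i\|_1 .
\end{equation}
Write $q|_J$ for the sequence equal to $q_i$ on $J$ and to zero elsewhere. Clearly $\sigma(\theta_r(q|_J))=\theta_{r+1}(q|_{J+1})$. Together with (\ref{lip}), this shows that the traces of $\theta_r(q|_J)$ and $\theta_{r+1}(q|_J)$ differ by at most $6\mu$. Hence $\tau(\theta_r(q|_J))=1/N+o(1)$, and similarly for $p|_J$.

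Take $J=[-(L+1)K,-K)$ and define
\[
y'=\sum_r\theta_r(q|_J)\,y_{-r},\qquad z'=\sum_r\theta_r(p|_J)\,z_{-r}.
\]
The operators $\theta_r(q|_J)$ are neutral and localized to the left of $-K+2dm$. For large $m$ they commute with, and are $\tau$-independent of, a fixed local algebra containing $y$ and all $y_t$. Hence $y'$ is a contraction, and
\[
\|y'-y\|_1\le\sum_r\tau(\theta_r(q|_J))\,\|y_{-r}-y\|_1 .
\]
The same applies to $z'$. By (\ref{average}), for large $m$ the pair $(y',z')\in\mathcal X$ is at distance less than $\varepsilon$ from $(y,z)$. Note also that
\begin{equation}\label{shifted}
\sigma^j(y')=\sum_r\theta_r(q|_{J+j})\,\sigma^j(y_{j-r}),\qquad
\sigma^j(z')=\sum_r\theta_r(p|_{J+j})\,\sigma^j(z_{j-r}).
\end{equation}

\medskip
$5$. \emph{Commuting phases.} Let $J_l=[(l-L)K,lK)$, and regard the commuting projections $\widetilde q_i$ as events. Let $\eta_{l,r}$ be the projection of the event that the largest $i\in J_l$ for which $\widetilde q_i$ occurs is congruent to $r$ modulo $N$. The event that no $\widetilde q_i$, $i\in J_l$, occurs is added to $\eta_{l,0}$, so that $\sum_r\eta_{l,r}=\mathbf1$.

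This last event has trace $(1-\tau(Q))^L=e^{-\lambda}+o(1)$, and outside it $\eta_{l,r}$ coincides with $\theta_r(\widetilde q|_{J_l})$. For $j\in[lK,(l+1)K)$, the intervals $J+j$ and $J_l$ differ in at most $2K$ points. By (\ref{close}), the sum of the $\|\cdot\|_1$-distances between the terms of $q|_{J+j}$ and $\widetilde q|_{J_l}$ is at most $2K\mu+L\cdot o(K\mu)=o(1)$. So (\ref{lip}) gives
\begin{equation}\label{phase}
\sum_r\|\theta_r(q|_{J+j})-\eta_{l,r}\|_1\le2e^{-\lambda}+o(1),\qquad j\in[lK,(l+1)K).
\end{equation}
The same estimate holds for $\theta_r(p|_{J+j})$ and the projections $\eta'_{l,r}$ built in the same way from the $\widetilde p_i$.

\medskip
$6$. \emph{The defect of the new pair.} Let $S>L$. By Lemma \ref{glue}, the maps $\sigma^{lK}\psi\sigma^{-lK}$, $0\le l<S$, have a common extension $\Psi$ supported in $[0,SK)$. For $L\le l<S$ we have $\Psi(\eta'_{l,r})=\eta_{l,r}$. Put
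\[
U_l=\sum_r\eta_{l,r}\,\sigma^{lK}(w'_r),\qquad U=\prod_{l=L}^{S-1}U_l,\qquad\chi=\Ad U\circ\Psi .
\]
The unitaries $\sigma^{lK}(w'_r)$ commute with all $\widetilde q_i$, and those with different $l$ commute with each other. Hence the $U_l$ are commuting neutral unitaries in the range of $\Psi$. So $\chi$ is a partial isomorphism with the same domain and range as $\Psi$.

Let $L\le l<S$, and let $\xi\in\sigma^{lK}(G_I)$ be a contraction. Put $\xi'=\sigma^{lK}(\mathbf1-Q)\,\xi\,\sigma^{lK}(\mathbf1-Q)$. Then $\|\xi-\xi'\|_1\le2\tau(Q)$, and $\xi'$ commutes with all $\widetilde q_i$ and with all $U_{l'}$, $l'\ne l$. Therefore
\[
U\xi'U^*=U_l\xi'U_l^*=\sum_r\eta_{l,r}\,\sigma^{lK}(w'_r)\,\xi'\,\sigma^{lK}(w'_r)^* .
\]
It follows that
\begin{equation}\label{conj}
\Bigl\|U\xi U^*-\sum_r\eta_{l,r}\,\sigma^{lK}(w_r)\,\xi\,\sigma^{lK}(w_r)^*\Bigr\|_1=o(1),
\end{equation}
uniformly in $S$, $l$ and $\xi$. The same is true with $U^*$, $w_r^*$ in place of $U$, $w_r$.

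Now let $j\in I'+lK$, so that $\chi$ covers $j$. Put
\[
\rho_j=\sum_{r:\ j-r\ \mathrm{bad}}\tau(\eta_{l,r}).
\]
Apply (\ref{conj}) to $\xi=\Psi(u_j)$, and its version for $U^*$ to $\xi=v_j$. Using (\ref{code}) and the fact that $N$ divides $K$, we obtain
\begin{align*}
\Bigl\|\chi(u_j)-\sum_r\eta_{l,r}\,\sigma^j(y_{j-r})\Bigr\|_1&\le\rho_j+o(1),\\
\Bigl\|\chi^{-1}(v_j)-\sum_r\eta'_{l,r}\,\sigma^j(z_{j-r})\Bigr\|_1&\le\rho_j+o(1).
\end{align*}
By (\ref{shifted}) and (\ref{phase}), this gives
\[
e_j(\chi;y',z')\le2\rho_j+4e^{-\lambda}+o(1).
\]
For each $r$, at most $K(2c+d)/N$ points $j$ of a block have $j-r$ bad. So the sum of $\rho_j$ over $I'+lK$ is at most $K(2c+d)/N$. The points of $[0,SK)$ lying in none of the sets $I'+lK$, $L\le l<S$, form a proportion at most $L/S+o(1)$. Letting $S\to\infty$ with $m$ fixed, we conclude that
\[
\Delta(y',z')\le\frac{2(2c+d)}N+4e^{-\lambda}+o(1)<\frac\delta2+o(1).
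\]
It remains to take $m$ large enough.
\end{proof}

\subsection{The conjugacy $\sigma_a\simeq\sigma_b$}

We can now complete the classification.

\begin{theorem}\label{flexible}
Let $a$ and $b$ be eventually periodic bitstreams with a common period $P$. Then $\sigma_a\simeq\sigma_b$ if and only if $t_a=k\overline k\,t_b$ for some invertible $k\in\mathbb F_2[x]/(x^P-1)$.
\end{theorem}

\begin{proof}
Necessity is contained in Proposition \ref{necessary}. Conversely, assume (\ref{congr}). Since $\Delta\le4$, Proposition \ref{improve} with $\varepsilon=5$ gives a pair $(y^{(1)},z^{(1)})$ of defect less than $1/2$. Applying the proposition repeatedly, we obtain pairs $(y^{(n)},z^{(n)})\in\mathcal X$ with
\[
\Delta(y^{(n)},z^{(n)})<2^{-n},\qquad\|y^{(n+1)}-y^{(n)}\|_1+\|z^{(n+1)}-z^{(n)}\|_1<2^{-n}.
\]
They converge in $\mathcal X$, and the limit has defect zero. By Lemma \ref{zero}, $\sigma_a\simeq\sigma_b$.
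\end{proof}

Theorems \ref{rigid} and \ref{flexible} together answer Problem \ref{prob}. We record two consequences.

\begin{corollary}
Let $a\ne b$ be bitstreams that differ in finitely many places. Then $\sigma_a\simeq\sigma_b$ if and only if they are eventually periodic. In particular, the shift of every non-zero finitely supported bitstream is conjugate to the two-sided shift of the Jones projections at index $2$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{rigid} and from Theorem \ref{flexible} with $k=1$. For the second, take the bitstream supported on $\{1,-1\}$. Then the $(\mathbf1+u_j)/2$ are the Jones projections at index $2$.
\end{proof}

\begin{corollary}
Any two two-sided binary shifts that embed into each other are conjugate.
\end{corollary}

\begin{proof}
By Lemma \ref{asympt}, either both bitstreams are eventually periodic or neither is. In the first case apply Proposition \ref{necessary} and Theorem \ref{flexible}. In the second case Proposition \ref{monomial} gives $a=f\overline f\,b$ and $b=g\overline g\,a$. Hence $f\overline fg\overline g=1$, so $f$ is a monomial and $a=b$.
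\end{proof}

\begin{remark}
Condition (\ref{congr}) is strictly weaker than equality of tails. For $P=7$ one has $\Gamma\simeq\mathbb F_2\times\mathbb F_8\times\mathbb F_8$, and the involution interchanges the last two factors. The tail $t=1+x+x^2+x^4$ is supported on one copy of $\mathbb F_8$. Let $k$ be equal to $x$ in this factor and to $1$ in the others. Then $k\overline k\,t=xt$. So all bitstreams that eventually repeat the word $1110100$ define conjugate shifts, wherever the repetition starts.
\end{remark}

\end{document}
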